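\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}

\title[The path from $0$ to $\infty$ and the Eisenstein ideal]{The path from $0$ to $\infty$ and the square of Mazur's Eisenstein ideal}
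\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ and $p\geq5$ be primes with $p\mid N-1$. The Galois action on the $p$-adic cohomology of $X_0(N)$, modulo the square of the Eisenstein ideal, has two off-diagonal invariants $\tilde b$ and $\tilde c$. Jun Wang proved that $\tilde c=1$ by means of the generalized Jacobian, and he deduced $\tilde b=1$ from two conjectures. We prove $\tilde c=1$ by lifting the path from $0$ to $\infty$ to a cyclic covering of $X_0(N)$. A second covering and the unipotence of inertia at $N$ then give $\tilde b=1$, with explicit sign conventions and without any conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Mazur \cite{Ma} determined the Galois action on the cohomology of a modular curve of prime level modulo the Eisenstein ideal. Wang \cite{Wa} studied this action modulo the square of the ideal. In this paper we give a short proof of Wang's main theorem, and we use it to compute the invariant that he obtained only conditionally.

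\subsection{Motivations}
Fix primes $N$ and $p\geq 5$ with $p\mid N-1$. Write $q$ for the $p$-part of $N-1$, and put
\[
X=X_0(N),\qquad H=H^1_{\text{\'et}}(X_{\Qbar},\Zp),\qquad K=\Q(\zeta_q),\qquad U=\F_N^\times/(\F_N^\times)^q .
\]
Let $I$ be the Eisenstein ideal. By Mazur's work, $\Gal(\Qbar/K)$ acts trivially on $H/IH$. Its action on $H/I^2H$ is therefore given by a $2\times2$ matrix of homomorphisms, relative to the decomposition $H=H^-\oplus H^+$ under complex conjugation. The two off-diagonal entries $\chi_b$ and $\chi_c$ cut out cyclic extensions $F_{-1}$ and $F_1$ of $K$. Modular symbols identify their targets, so that they become maps
\[
\chi_b:\Gal(F_{-1}/K)\to U^{\otimes2}\otimes\mu_q^{-1},\qquad \chi_c:\Gal(F_1/K)\to\mu_q .
\]
Class field theory and Kummer theory identify each source with the corresponding target, without reference to the modular curve. Thus $\chi_b$ and $\chi_c$ are multiplication by elements $\tilde b,\tilde c\in\Z/q\Z$. As reported in \cite{Wa}, these invariants come from unpublished work of Calegari, Mazur, Sharifi and Stein, who computed their two diagonal counterparts.

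\subsection{Results and their relation to earlier work}
The main result is \cite[Theorems 1.4 and 5.10]{Wa}.

\begin{thm}[Wang]\label{thm:c}
The extension class $c\in H^1(\Q,\mu_q)$ that restricts to $\chi_c$ is the Kummer class of $N$. In particular, $\tilde c=1$.
\end{thm}

Wang's proof, the only earlier one we know, follows Fukaya and Kato \cite[Section 9.6]{FK}. It transfers $c$ to the Drinfeld--Manin modification of the cohomology of $Y_0(N)$ and compares $\{0,\infty\}$ with a cuspidal torsion point. It then dualizes, and computes the resulting extension in the torsion of the generalized Jacobian.

Our proof uses no Jacobian, torsion point or dual extension. Let $\gamma$ be the path from $0$ to $\infty$. We show that $\chi_c(\sigma)^{12}$ is the monodromy of the loop $\sigma\gamma-\gamma$ in the covering
\[
t^q=\Delta(Nz)/\Delta(z).
\]
The fibres of this covering over $\infty$ and $0$ are $t^q=1$ and $t^q=N^{-12}$. So transport along $\gamma$ is multiplication by a $q$th root of $N^{12}$, and the theorem follows.

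The same reasoning applies to the Shimura covering, and the two coverings together give a full column of the matrix. On inertia at $N$, unipotence then determines the other column. This leads to our second result.

\begin{thm}\label{thm:b}
With the normalization of Definition \ref{def:b}, we have $\tilde b=1$.
\end{thm}

In \cite[Theorem 1.12]{Wa}, the equality $\tilde b=1$ is deduced from two conjectures. The first is the Eisenstein property of Sharifi's map $\varpi$ at level $N$. It was studied in \cite{LW} and is now known by work of Fukaya--Kato, Sharifi--Venkatesh and Xu; see \cite[Theorem 1]{Sh}. The second asserts that $\chi_b$ is inverse to $\varpi$. We use neither conjecture, nor the map $\varpi$. The definition of $\tilde b$ involves signs that \cite{Wa} does not completely fix; Remark \ref{rem:signs} explains our choices and their effect.

\begin{remark}
Several ingredients are borrowed. Passing to homology relative to the cusps, and evaluating the modular unit at the two cusps, are steps that we keep from \cite{FK,Wa}. Related computations in generalized Jacobians appear in \cite{YY,Le}. For pairings with Eisenstein classes and units arising from relative cohomology, see \cite{Sh}. Lemma \ref{lem:path} is the standard description of the Galois action on \'etale paths, and the chain in Lemma \ref{lem:unit} comes from the classical proof of Abel's theorem. Unipotence at $N$ is used to constrain Eisenstein deformations by Calegari and Emerton \cite{CE} and by Wake and Wang-Erickson \cite{WWE}.
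\end{remark}

Sections 2 and 3 recall Mazur's results and the definitions of the extension classes. Section 4 contains the whole proof of Theorem \ref{thm:c}. Section 5 treats $\tilde b$.

\begin{nota}
We regard $\Qbar$ as a subfield of $\C$, set $\zeta_n=e^{2\pi i/n}$, and write $G_F=\Gal(\Qbar/F)$. Put $\xi=(N-1)/12$. Let $\chi:G_\Q\to\F_N^\times$ be the mod $N$ cyclotomic character; we use the same letter for its composite with $\F_N^\times\to U$. Let $k(\sigma)=\sigma(N^{1/q})/N^{1/q}$ be the Kummer cocycle of $N$. We write $U$ and $\mu_q$ multiplicatively, and tensor products additively.
\end{nota}

\section{Mazur's results}
Let $C$ be the set of the two cusps $0,\infty\in X(\Q)$, and put
\[
H_1=H_1(X(\C),\Zp),\qquad \widetilde H_1=H_1(X(\C),C,\Zp)=H_1\oplus\Zp\gamma ,
\]
where $\gamma=\{0,\infty\}$ is the image of the imaginary axis, oriented upwards. These are $G_\Q$-modules, being dual to the \'etale cohomology groups of $X_{\Qbar}$ and of the pair $(X_{\Qbar},C)$. The Hecke operators $T(l)$, for primes $l\ne N$, and the Atkin--Lehner involution $W_N$ act on both and commute with $G_\Q$. Poincar\'e duality identifies $H(1)$ with $H_1$, and hence $H^{\mp}(1)$ with $H_1^{\pm}$. The cup product $H(1)\times H(1)\to\Zp(1)$ becomes the intersection number $x\cdot y$ times the generator $(\zeta_{p^n})_n$.

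Let $\fh\subset\End(H_1)$ be the $\Zp$-algebra generated by these operators. The ideal $I\subset\fh$ is generated by $1+W_N$ and the elements $1+l-T(l)$.

The \emph{winding element} $e\in H_1(X(\C),\Q)$ is defined by $\int_e\omega=\int_\gamma\omega$ for all holomorphic differentials $\omega$. It is the image of $\gamma$ under the Hecke-equivariant Drinfeld--Manin retraction. The generators of $I$ kill the divisor $(\infty)-(0)$. Hence every $\eta\in I$ lifts to a Hecke operator $\tilde\eta$ on $\widetilde H_1$ with $\tilde\eta\gamma\in H_1$, and applying the retraction gives
\begin{equation}\label{eq:wind}
\tilde\eta\gamma=\eta e\in H_1^+ .
\end{equation}

Let $X_1(N)_{/\Q}$ classify pairs $(E,P)$ with $P$ a point of order $N$, and let $\langle a\rangle(E,P)=(E,aP)$. The quotient $S$ of $X_1(N)$ by $(\F_N^\times)^q$ is an \'etale $U$-torsor over $X$, the \emph{Shimura covering}. Let $s:H_1\to U$ be its monodromy. It kills $H_1^-$, and it sends $\{0,a/b\}$ to $b$ when $b$ is prime to $aN$.

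\begin{thm}[{Mazur \cite[II.9.7, II.16, II.18]{Ma}}]\label{thm:mazur}\leavevmode
\begin{enumerate}
\item We have $\fh/I=\Z/q\Z$, and $I$ is principal.
\item The summands $H_1^+/IH_1^+$ and $H_1^-/IH_1^-$ of $H_1/IH_1$ are $G_\Q$-submodules, isomorphic to $\Z/q\Z$ and $\mu_q$ respectively.
\item The maps $\eta\mapsto\eta e$ and $s$ induce isomorphisms $I/I^2\to H_1^+/IH_1^+\to U$. Their composite $w$, the winding isomorphism, sends $1+l-T(l)$ to $l^{l-1}$.
\end{enumerate}
\end{thm}

From now on $\eta$ is a generator of $I$. It divides $q$, so it acts injectively on $H_1$.

\section{Extension classes}
We restate the definitions of \cite[Sections 3 and 4]{Wa} after twisting by $\Zp(1)$. The trivialization of $H^+/IH^+$ used there is the cup product with $W_N\xi e=-\xi e\in H_1^+$. After the twist it is the map
\[
f:H_1\to\mu_q,\qquad f(y)=\zeta_q^{\,y\cdot W_N\xi e}=\zeta_q^{\,\xi e\cdot y}.
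\]
This map kills $IH_1$, because $\xi e\cdot\eta y=\xi(\eta e\cdot y)$. It kills $H_1^+$, because complex conjugation reverses orientation. We will see in \eqref{eq:f} that it is onto, so it identifies $H_1^-/IH_1^-$ with $\mu_q$.

\begin{defn}\label{def:c}
Consider the following subquotient of the Galois module $H_1/I^2H_1$:
\[
0\to IH_1^-/I^2H_1^-\to\frac{H_1^++IH_1}{IH_1^++I^2H_1}\to H_1^+/IH_1^+\to0 .
\]
Identify its left term with $I/I^2\otimes\mu_q$ by $f$, and its right term with $I/I^2$ by $e$. Its class is $c\in H^1(\Q,\mu_q)$. Explicitly, $c$ is represented by the cocycle
\begin{equation}\label{eq:c}
\sigma\mapsto f(y_\sigma),\qquad\text{where $y_\sigma\in H_1$ is defined by }(\sigma-1)(\eta e)=\eta y_\sigma .
\end{equation}
Its restriction to $G_K$ is $\chi_c$. The invariant $\tilde c\in\Z/q\Z$ is defined by $\chi_c=k^{\tilde c}$ on $G_K$.
\end{defn}

\begin{defn}\label{def:chib}
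An element $\sigma\in G_K$ acts on $H_1$ as $1+\eta R_\sigma$ for a unique $R_\sigma\in\End_\fh(H_1)$. The other off-diagonal entry is the homomorphism $\chi_b:G_K\to\Hom(\mu_q,U^{\otimes2})$ given by
\[
\chi_b(\sigma)\bigl(f(y)\bigr)=w(\eta)\otimes s(R_\sigma y)\qquad(y\in H_1^-).
\]
\end{defn}

Neither definition depends on the choice of $\eta$.

\section{The invariant $\tilde c$}
In this section we compute the cocycle \eqref{eq:c}. The cusps are rational, so $\sigma\gamma-\gamma\in H_1$ for all $\sigma\in G_\Q$. Applying $\sigma-1$ to \eqref{eq:wind} gives $(\sigma-1)(\eta e)=\eta(\sigma\gamma-\gamma)$. Therefore
\[
y_\sigma=\sigma\gamma-\gamma .
\]
The monodromy of this loop in a covering can be read off from the fibres over the cusps.

\begin{lemma}\label{lem:path}
Let $A$ be a finite $G_\Q$-module killed by $q$, written additively. Let $Z\to X$ be an \'etale $A$-torsor defined over $\Q$, with monodromy $m_Z:H_1\to A$. Lift $\gamma$ to a path in $Z(\C)$, from $P_0$ to $P_\infty$, and write $\sigma P_x=P_x+a_x(\sigma)$ for $x\in C$. Then
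\[
m_Z(\sigma\gamma-\gamma)=a_\infty(\sigma)-a_0(\sigma)\qquad(\sigma\in G_\Q).
\]
\end{lemma}

\begin{proof}
The group $H^1_{\text{\'et}}(X_{\Qbar},C,A)=\Hom(\widetilde H_1,A)$ classifies $A$-torsors with a marked point over each cusp. The homomorphism attached to a marked torsor is the monodromy on $H_1$. To find its value on $\gamma$, one lifts $\gamma$ from the marked point over $0$ and subtracts the marked point over $\infty$ from the endpoint.

Let $m$ be attached to $(Z,P_0,P_\infty)$, so that $m(\gamma)=0$. Since $Z$ is defined over $\Q$, the conjugate $\sigma m$ is attached to $(Z,\sigma P_0,\sigma P_\infty)$. Hence $\sigma m$ restricts to $m_Z$ on $H_1$, and $(\sigma m)(\gamma)=a_0(\sigma)-a_\infty(\sigma)$. On the other hand, $(\sigma m)(\sigma\gamma)=\sigma(m(\gamma))=0$. Subtracting gives the formula.
\end{proof}

Let $u=\Delta(Nz)/\Delta(z)\in\Q(X)$, where $\Delta$ is the discriminant form. The identity $\Delta(-1/z)=z^{12}\Delta(z)$ gives
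\begin{equation}\label{eq:u}
u=N^{-12}(u\circ W_N)^{-1}.
\end{equation}
The divisor of $u$ is $(N-1)\bigl((\infty)-(0)\bigr)$, which is divisible by $q$. So the normalization $Z$ of the curve $t^q=u$ is an \'etale $\mu_q$-torsor over $X$, defined over $\Q$.

\begin{lemma}\label{lem:unit}
The monodromy of $Z$ is $f^{12}$.
\end{lemma}

\begin{proof}
Let $\rho$ be a ray from $0$ to $\infty$ in $\C^\times$ that contains no critical value of $u$. Its inverse image $\beta=u^{-1}(\rho)$ consists of $N-1$ paths from the cusp $\infty$ to the cusp $0$. For a holomorphic differential $\omega$ on $X$ we have $\int_\beta\omega=\int_\rho u_*\omega=0$, since the trace $u_*\omega$ is holomorphic on $\mathbb P^1$. Thus the cycle $(N-1)\gamma+\beta$ represents $(N-1)e=12\xi e$. For a loop $y$ that avoids the cusps, it follows that
\[
12\xi e\cdot y\equiv\beta\cdot y=\rho\cdot u(y)\pmod q .
\]
The last integer is the winding number of $u(y)$ about $0$. So continuation along $y$ multiplies $u^{1/q}$ by $\zeta_q^{12\xi e\cdot y}=f(y)^{12}$.
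\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
Let $\pi\in\Q(X)$ be a uniformizer at a cusp. Dividing $t$ by a power of $\pi$ identifies the fibre of $Z$ over that cusp with the set of $q$th roots of the leading coefficient of $u$. At $\infty$, take $\pi=1/j$; the leading coefficient is $1$. At $0$, take $\pi=(1/j)\circ W_N$; by \eqref{eq:u}, the leading coefficient is $N^{-12}$.

The endpoints of a lift of $\gamma$ are therefore numbers with $P_\infty^q=1$ and $P_0^q=N^{-12}$. By the two lemmas,
\[
f(y_\sigma)^{12}=\frac{\sigma(P_\infty/P_0)}{P_\infty/P_0},\qquad (P_\infty/P_0)^q=N^{12}.
\]
As $12$ is prime to $q$, the class $c$ is the Kummer class of $N$. Coboundaries vanish on $G_K$, so
\begin{equation}\label{eq:f}
\chi_c(\sigma)=f(y_\sigma)=k(\sigma)\qquad(\sigma\in G_K),
\end{equation}
which says that $\tilde c=1$.
\end{proof}

\section{The cocycle $\chi_b$}
In this section we evaluate $\chi_b$ on one element of inertia at $N$. We then evaluate the isomorphism that defines $\tilde b$ on the same element.

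Fix a place of $\Qbar$ over $N$, and an element $\tau$ of its inertia group such that $g=\chi(\tau)$ generates $\F_N^\times$. Then $\tau\in G_K$. Put $\zeta=k(\tau)$.

\subsection{The value on inertia}

\begin{prop}\label{prop:inertia}
We have $\chi_b(\tau)(\zeta)=-g\otimes g$.
\end{prop}

\begin{proof}
The cusps of $X_1(N)$ over $0$ are rational. Those over $\infty$ are given by the N\'eron $1$-gon with a point of $\mu_N$, so $\sigma\in G_\Q$ acts on them as $\langle\chi(\sigma)\rangle$. Lemma \ref{lem:path}, applied to $S$, gives $s(y_\sigma)=\chi(\sigma)$.

By Theorem \ref{thm:mazur}(3), we can write
\begin{equation}\label{eq:y}
y_\tau\equiv r\,\eta e+y^-\pmod{IH_1},\qquad r\in\Z,\quad y^-\in H_1^- .
\end{equation}
Applying $s$ gives $w(\eta)^r=g$. Applying $f$ and using \eqref{eq:f} gives $f(y^-)=\zeta$.

The curve $X$ has semistable reduction at $N$ \cite[VI.6]{DR}, so $(\tau-1)^2=0$ on $H_1$ \cite[IX.3.5]{SGA}. Hence $R_\tau^2=0$. Since $y_\tau=R_\tau(\eta e)$, applying $R_\tau$ to \eqref{eq:y} gives $R_\tau y^-\equiv-r\,y_\tau\pmod{IH_1}$. Therefore
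\[
\chi_b(\tau)(\zeta)=w(\eta)\otimes s(R_\tau y^-)=w(\eta)\otimes g^{-r}=-g\otimes g .\qedhere
\]
\end{proof}

\subsection{$K$-theory and the definition of $\tilde b$}
The modular curve plays no further role. This subsection recalls the definition of $\tilde b$ from \cite[Sections 4 and 6.1]{Wa}.

The homomorphism $\chi_b$ factors through $G_{-1}=\Gal(F_{-1}/K)$, where $F_{-1}/K$ is cyclic of degree $q$, totally ramified over $N$, split over $p$ and unramified elsewhere. The field $F_{-1}$ is Galois over $\Q$, and $\Gal(K/\Q)$ acts on $G_{-1}$ by the inverse of the cyclotomic character. These facts, which the definition presupposes, come from \cite[Sections 3 and 5]{CE}.

Put $L=\Q(\zeta_N)$, $M=LK$ and $G=\Gal(L/\Q)=\Gal(M/K)=\F_N^\times$. All $K_2$-groups, and all targets of tame symbols, are tensored with $\Zp$. We write $K_2$ additively. The tame symbol is $\partial_v\{a,b\}=a^{v(b)}b^{-v(a)}$, as in \cite{Wa}. We have $K_2(\Z)=0$, and for each number field $F$ there is an exact sequence
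\begin{equation}\label{eq:loc}
0\to K_2(\cO_F)\to K_2(F)\xrightarrow{\ \partial\ }\bigoplus_v\F_v^\times\to0 .
\end{equation}
The transfer $\Tr$ on $K_2$ induces the norm on residue fields. We write $\partial_N$ for the tame symbol at the prime of $L$ over $N$.

Let $Y=K_2(\cO_L)_G$. By \cite{Ta}, this is the group $H^2(\Z[\zeta_N,1/p],\Zp(2))_G$ of \cite{Wa}. There are two isomorphisms
\[
U^{\otimes2}\xrightarrow{\ \delta\ }Y\xleftarrow{\ \theta\ }G_{-1}\otimes\mu_q .
\]
The first is given by
\begin{equation}\label{eq:delta}
\delta(h\otimes\partial_Nx)=(h-1)x\qquad\bigl(h\in G,\ x\in K_2(\cO_L[1/N])\bigr).
\end{equation}
The second comes from the Artin map, the transfer from $M$ to $L$, and Tate's map
\[
\Cl(\cO_M[1/p])\otimes\mu_q\to K_2(\cO_M)/q,
\]
which is induced by the connecting map for multiplication by $q$ on \eqref{eq:loc}. Explicitly, let $\fL\nmid Np$ be a prime of $M$ of degree one, lying over $\fl$ in $K$ and over $\lambda$ in $L$. For $\zeta'\in\mu_q$, choose $z\in K_2(L)$ with $\partial_\lambda z=\zeta'\bmod\fL$ and with all other tame symbols trivial. Then
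\begin{equation}\label{eq:theta}
\theta(\Frob_\fl\otimes\zeta')=qz ,
\end{equation}
where $\Frob_\fl$ is the arithmetic Frobenius.

We recall why these formulas define isomorphisms. Galois codescent for $H^2$ \cite[3.3.11]{NSW} identifies $K_2(\cO_L[1/N])_G$ with $K_2(\Z[1/N])=U$. Hence $\delta$ is onto and $qY=0$. Codescent for $M/L$ then shows that $Y$ is the group of $\Gal(M/\Q)$-coinvariants of $K_2(\cO_M)/q$. Tate's map is injective, with cokernel contained in $\bigoplus_{v\mid p}\mu_q$; see \cite[Theorem 6.2]{Ta} and \cite[Section 3]{Ke}. The subgroup of order $p-1$ of $\Gal(M/L)$ acts on this sum by a nontrivial character. So $Y$ is also the group of coinvariants of $\Cl(\cO_M[1/p])\otimes\mu_q$. The extension $F_{-1}M/M$ is unramified, split over $p$, and has group $G_{-1}$. The Artin map therefore gives a surjection $Y\to G_{-1}\otimes\mu_q$. Comparing orders shows that this map and $\delta$ are bijective, and $\theta$ is the inverse of this map.

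\begin{defn}\label{def:b}
The invariant $\tilde b\in\Z/q\Z$ is defined by
\[
\chi_b(\sigma)(\zeta')=\tilde b\cdot\delta^{-1}\theta(\sigma\otimes\zeta')\qquad(\sigma\in G_{-1},\ \zeta'\in\mu_q).
\]
\end{defn}

\begin{remark}\label{rem:signs}
Two sign conventions enter this definition. First, \cite[Proposition 6.7]{Wa} constructs $\theta$ in the language of \'etale cohomology and does not specify the signs of the maps involved. We fix them by \eqref{eq:theta}. Second, we identify $H_1^+/IH_1^+$ with $U$ through $I/I^2$, as in \cite[Definition 4.7]{Wa}, and this gives $s$. The conditional computation in \cite[Section 6.5]{Wa} uses the opposite identification $\{0,a/b\}\mapsto b^{-1}$. Reversing either convention multiplies $\tilde b$ by $-1$, so Theorem \ref{thm:b} determines the invariant unconditionally for every choice. Neither convention affects $\tilde c$.
\end{remark}

\subsection{Computation of $\tilde b$}

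\begin{lemma}\label{lem:theta}
We have $\theta(\tau\otimes\zeta)=-\delta(g\otimes g)$.
\end{lemma}

\begin{proof}
The prime $N$ splits completely in $K$. Let $\fn$ be the prime of $K$ below our chosen place, let $\bar\fn$ be its complex conjugate, and put $n=(N-1)/q$. For an inertia element $\sigma$, the residue of $\sigma a/a$ depends only on the valuation of $a$. For $\sigma=\tau$ and $a=1-\zeta_N$, this residue is $g$. Since $N^{1/q}$ has the same valuation as $(1-\zeta_N)^n$, we get
\begin{equation}\label{eq:tame}
\zeta\equiv g^n\pmod\fn,\qquad\text{and hence}\qquad\zeta\equiv g^{-n}\pmod{\bar\fn}.
\end{equation}

By Chebotarev's theorem, there is a principal prime $\fl=(\alpha)\nmid Np$ of $K$, of degree one, with $\alpha\equiv g$ at $\fn$, $\alpha\equiv g^{-1}$ at $\bar\fn$, and $\alpha\equiv1$ at the other primes over $N$. Its norm is $1$ modulo $N$, so it splits completely in $M$.

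The ray class field of $K$ modulo $N$ contains $F_{-1}$ and $M$. The Artin map on principal ideals sends the factor $(\cO_K/\fn)^\times=\F_N^\times$ of $(\cO_K/N)^\times$ onto the inertia group at $\fn$. Its composite with $\chi$ is the identity, so it sends $g$ to $\tau$. Complex conjugation exchanges $\fn$ and $\bar\fn$ and inverts $G_{-1}$. Thus $\Frob_\fl=\tau^2$ in $G_{-1}$. With $z$ chosen as in \eqref{eq:theta} for $\zeta'=\zeta$, we obtain
\begin{equation}\label{eq:qz}
qz=2\,\theta(\tau\otimes\zeta)\quad\text{in }Y .
\end{equation}

By Hilbert's Theorem 90, there is $\nu\in M^\times$ with $g(\nu)=\zeta\nu$. Put $x=\Tr_{M/L}\{\nu,\alpha\}$. At each prime $v\mid N$ of $M$, the inertia group is $G$ and $1-\zeta_N$ is a uniformizer, so $g^{v(\nu)}\equiv\zeta\pmod v$. By \eqref{eq:tame}, the tame symbol $\partial_v\{\nu,\alpha\}=\alpha^{-v(\nu)}$ equals $g^{-n}$ for $v\mid\fn$ and for $v\mid\bar\fn$. It is trivial for the other $v\mid N$. Hence $\partial_Nx=g^{-2n}$.

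The elements $\Tr_{K/\Q}\{\zeta,\alpha\}$ and $\Tr_{L/\Q}z$ of $K_2(\Q)$ have the same tame symbols, so they are equal. Restricting them to $L$ gives
\[
(g-1)x=\Tr_{M/L}\{\zeta,\alpha\}=\sum_{h\in G}hz .
\]
Write $\sum_{h\in G}h=(N-1)+(g-1)D$ in $\Z[G]$, and put $x'=x-Dz$. Then
\[
(g-1)x'=n\,qz,\qquad\partial_Nx'=g^{-2n}.
\]
Since $qz\in K_2(\cO_L)$, the family of tame symbols of $x'$ is $G$-invariant. As $L/\Q$ is unramified away from $N$, the part of this family away from $N$ comes from an element of $K_2(\Q)$ with trivial symbol at $N$. Subtracting that element from $x'$ preserves both equations, so we may assume $x'\in K_2(\cO_L[1/N])$. Now \eqref{eq:delta} and \eqref{eq:qz} give
\[
2n\,\theta(\tau\otimes\zeta)=\delta(g\otimes g^{-2n})=-2n\,\delta(g\otimes g),
\]
and $2n$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
By Proposition \ref{prop:inertia} and Lemma \ref{lem:theta}, both $\chi_b(\tau)(\zeta)$ and $\delta^{-1}\theta(\tau\otimes\zeta)$ equal $-g\otimes g$. This element generates $U^{\otimes2}$, so $\tilde b=1$.
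\end{proof}

\end{document}
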